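# Counting decoders: a short proof of the Raviv–Tamo–Yaakobi theorem on graph-based PIR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raviv, Tamo and Yaakobi determined the exact distribution of the queries seen on any subgraph in their private information retrieval (PIR) scheme for 2-replication systems. We give a short, self-contained proof of their full theorem. The probability of a query matrix is proportional to the number of vectors that decode it, and these vectors can be counted on a spanning forest.

## 1. The theorem

Let $q\ge 3$ be a prime power and let $G$ be a finite loopless graph, whose vertices are servers and whose edges are files. Parallel edges are allowed, and two parallel edges form a cycle. Label the two ends of each edge $e$ as $e^+$ and $e^-$.

Fix the requested edge $\phi$. The user chooses, independently and uniformly,

$$
\gamma_v\in\mathbb F_q^*\ \ (v\in V(G)),\qquad \alpha_e\in\mathbb F_q^*\ \ (e\in E(G)),\qquad h\in\mathbb F_q\setminus\{0,1\}.
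$$

Put $h_\phi=h$, and $h_e=1$ for $e\ne\phi$. The query matrix $Q\in\mathbb F_q^{V(G)\times E(G)}$ has entries

$$
Q_{e^+,e}=h_e\,\gamma_{e^+}\alpha_e,\qquad Q_{e^-,e}=-\gamma_{e^-}\alpha_e, \tag{1}
$$

and zeros elsewhere. Taking $e^-$ to be the end in the lower row gives exactly the matrix $\operatorname{diag}(\boldsymbol\gamma)\,I_\phi\operatorname{diag}(\boldsymbol\alpha)$ of [1].

For a subgraph $H$, write $A^H$ for the submatrix of $A$ with rows $V(H)$ and columns $E(H)$. Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

**Theorem** ([1, Theorem 4]). *For every subgraph $T=(V,E)$ of $G$, the support of $Q^T$ is the set of all $A\in\mathbb F_q^{V\times E}$ such that*

* **(a)** *$A_{v,e}\neq0$ if and only if $v$ is an end of $e$;*
* **(b)** *for every cycle $C\subseteq T$,*

$$
\operatorname{rank}A^C=\begin{cases}|E(C)|&\text{if }\phi\in E(C),\\ |E(C)|-1&\text{if }\phi\notin E(C).\end{cases}
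$$

*Moreover, $Q^T$ is uniformly distributed on its support.*

## 2. Previous work and what is new

**The original proof.** The proof in [1] has five parts:

1. a determinant computation for cycles (Proposition 2);
2. a count of the singular completions of a path matrix (Lemma 13);
3. a lemma making a prescribed cycle edge a back edge of some breadth-first search (Lemma 14);
4. a reconstruction of $\boldsymbol\alpha,\boldsymbol\gamma,h$ along that search, written out for even $q$ (Lemma 15);
5. a second pass through the reconstruction to obtain uniformity (Lemma 16).

This is the only written proof I know. The later work on graph-based PIR that I recall, such as [2, 3], concerns rates and capacity. I could not search the literature, so I cannot rule out a proof unknown to me.

**The classical alternative.** One can also assemble a proof from the theory of gain graphs, as developed by Zaslavsky [4, 5]. Give each oriented edge the gain $-A_{e^+,e}/A_{e^-,e}$. Prove that a cycle matrix is singular exactly when the product of the gains around the cycle is $1$, and that it then has corank one. Prove that gains whose cycle products are all $1$ come from a vertex potential. Apply this to $T-\phi$, restore $\phi$, and count the parameter choices giving each matrix.

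From this theory I borrow the standard idea of propagating vertex values along a spanning forest and checking the other edges on their fundamental cycles. The same idea underlies the search in [1].

**What is new.** The contribution is the proof. In [1], the vector $(\gamma_v^{-1})_v$ is used to recover the requested file. Here I show that counting such decoding vectors also gives the whole query distribution. This has three effects.

* The variables $\boldsymbol\alpha$ and $h$ are eliminated at the outset, and one count gives both the support and uniformity.
* A decoding vector itself certifies the rank of each cycle matrix. One observation about kernels therefore serves for both the necessity and the sufficiency of (b).
* The completion lemma and search-order lemma of [1] are not needed. Neither are the determinants, cycle products and potential theorem of the classical route.

The proof uses no result from the references. It covers every characteristic, disconnected subgraphs and parallel edges without change.

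## 3. The proof

By (1), $Q^T$ always satisfies (a). So fix a matrix $A$ satisfying (a). Say that a row vector $x$, indexed by vertices, **cancels** the edge $e$ if

$$
x_{e^+}A_{e^+,e}+x_{e^-}A_{e^-,e}=0 .
$$

Both coefficients are nonzero, which gives the following rule.

> $(*)$ Given the value of $x$ at one end of $e$, exactly one value at the other end cancels $e$. It is nonzero if the given value is nonzero.

Call $x\in(\mathbb F_q^*)^V$ a **decoder** if the set of edges of $T$ that it cancels is exactly $E\setminus\{\phi\}$.

### Step 1. The probability of $A$ is proportional to its number of decoders.

Put $x=(\gamma_v^{-1})_{v\in V}$, which is uniform on $(\mathbb F_q^*)^V$. By (1), $Q^T=A$ if and only if

$$
\alpha_e=-x_{e^-}A_{e^-,e}\quad\text{and}\quad h_e=-\frac{x_{e^+}A_{e^+,e}}{x_{e^-}A_{e^-,e}}\qquad\text{for all }e\in E .
$$

Both right-hand sides are nonzero, and the second equals $1$ exactly when $x$ cancels $e$. Hence these equations can be met if and only if $x$ is a decoder. They then prescribe one admissible value for each $\alpha_e$ with $e\in E$, and one for $h$ if $\phi\in E$. Therefore

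$$
\Pr(Q^T=A)=\frac{\text{number of decoders}}{(q-1)^{|V|+|E|}\,(q-2)^{[\phi\in E]}}. \tag{2}
$$

### Step 2. If there is a decoder, then (b) holds.

Let $e$ be an edge of a cycle $C\subseteq T$, and let $x\in(\mathbb F_q^*)^V$ be any vector that cancels all the other edges of $C$. By $(*)$, a vector on $V(C)$ that cancels every edge of the path $C-e$ is determined by one coordinate, so it is a multiple of $x|_{V(C)}$. The left kernel of the square matrix $A^C$ consists of those multiples that also cancel $e$. Thus

$$
\operatorname{rank}A^C=|E(C)|-[\,x\text{ cancels }e\,]. \tag{3}
$$

If $x$ is a decoder, this gives (b): take $e=\phi$ if $\phi\in E(C)$, and any edge of $C$ otherwise.

### Step 3. If (b) holds, the number of decoders is positive and independent of $A$.

Let $F$ be the edge set of a spanning forest of $T$, with one tree for each of the $c$ components of $T$. If $\phi$ lies on a cycle of $T$, choose $F$ to avoid $\phi$. This is possible because deleting an edge of a cycle disconnects nothing.

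Consider the vectors $x\in(\mathbb F_q^*)^V$ that, among the edges of $F$, cancel exactly those other than $\phi$. To count them, root each tree and assign values outward. There are $q-1$ choices at each root. By $(*)$, there is one choice when crossing an edge other than $\phi$, and there are $q-2$ when crossing $\phi$. So the number of these vectors is

$$
(q-1)^c\,(q-2)^{[\phi\in F]}>0. \tag{4}
$$

Every decoder is among them. Conversely, let $x$ be one of them, let $e\in E\setminus F$, and let $C$ be the cycle that $e$ closes with $F$. The other edges of $C$ lie both in $F$ and on a cycle, so none of them is $\phi$, and $x$ cancels them all. By (3) and (b),

$$
x\text{ cancels }e\iff \operatorname{rank}A^C=|E(C)|-1\iff \phi\notin E(C)\iff e\ne\phi .
$$

So $x$ is a decoder, and (4) is the number of decoders.

By (2), a matrix satisfying (a) thus has probability zero if it violates (b), and all matrices satisfying (a) and (b) have the same positive probability. This proves the theorem. $\blacksquare$

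## 4. Consequences

**The exact probability.** By the choice of $F$, we have $\phi\in E\setminus F$ exactly when $\phi$ lies on a cycle of $T$. Substituting (4) into (2) shows that every matrix in the support has probability

$$
(q-1)^{-(|V|+|E|-c)}\,(q-2)^{-[\phi\text{ lies on a cycle of }T]} .
$$

This agrees with the value in the proof of [1, Lemma 16], where the exponent is written $u-k$, with $u=2|E|$ incidences and $k=|E|-|V|+c$ back edges.

**What a coalition learns.** Let $S$ be a set of servers and let $T$ be the subgraph it induces. Besides $Q^T$, the coalition sees one nonzero entry for each edge $e$ with exactly one end in $S$. Each such entry has its own factor $\alpha_e$, so these entries are uniform on $\mathbb F_q^*$ and independent of each other and of $Q^T$, whatever $\phi$ is.

By the theorem, two requests therefore give identically distributed views if they lie on the same cycles of $T$, and views with disjoint supports otherwise. The coalition learns exactly which cycles of $T$ contain $\phi$. In particular, it learns nothing if $T$ is acyclic. This recovers Proposition 1 and Corollaries 3 and 5 of [1].

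## References

Statement numbers for [1] refer to the arXiv text. References [2]–[5] are cited from memory, for credit and context only.

1. N. Raviv, I. Tamo and E. Yaakobi, *Private information retrieval in graph based replication systems*, arXiv, December 2018.
2. Z. Jia and S. A. Jafar, *On the asymptotic capacity of X-secure T-private information retrieval with graph-based replicated storage*, IEEE Trans. Inform. Theory 66 (2020).
3. B. Sadeh, Y. Gu and I. Tamo, *Bounds on the capacity of private information retrieval over graphs*, IEEE Trans. Inform. Forensics Security 18 (2023).
4. T. Zaslavsky, *Biased graphs. I. Bias, balance, and gains*, J. Combin. Theory Ser. B 47 (1989), 32–52.
5. T. Zaslavsky, *Biased graphs IV: Geometrical realizations*, J. Combin. Theory Ser. B 89 (2003), 231–297.
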